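# A short proof of exponential relaxation for reversal collision dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frouvelle, Kanzler and Schmeiser proved that solutions of the reversal collision equation on a compact metric space converge exponentially to an explicit equilibrium. We give a short, self-contained proof. The density of the solution with respect to its even part solves a symmetric nonlocal heat equation. The exponential series bounds the time-one evolution from below by a multiple of an averaging operator, and subtracting that multiple leaves a strict contraction. The proof needs no entropy, Poincaré inequality, classification of steady states or spectral theory. It also gives convergence of the density in $L^\infty$.

## 1. The theorem

Let $S$ be a compact metric space with a Borel involution $x\mapsto x^\downarrow$. For sets, functions and measures write
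$$E^\downarrow=\{x^\downarrow:x\in E\},\qquad u^\downarrow(x)=u(x^\downarrow),\qquad f^\downarrow(E)=f(E^\downarrow).$$
Let $b:S\times S\to[0,\infty)$ be bounded and lower semicontinuous (lsc), with
$$b(x,y)=b(y,x)=b(x^\downarrow,y^\downarrow).$$

Fix a probability measure $f_0$ on $S$. A *solution* is a family $(f_t)_{t\ge0}$ of finite nonnegative Borel measures starting at $f_0$ such that, for every Borel set $E$, the function $t\mapsto f_t(E)$ is continuous and satisfies, for $t>0$,
$$
\frac{d}{dt}f_t(E)=\iint_{E^\downarrow\times S}b\,df_t\,df_t-\iint_{E\times S}b\,df_t\,df_t. \tag{1}
$$

Put $\mu=\frac12(f_0+f_0^\downarrow)$ and $K=\operatorname{supp}\mu$. Points $x,y\in K$ are *partners* if $b(x,y)>0$. For $T\subset K$, let $T_*\subset K$ be the set of partners of points of $T$. It is open in $K$. Let $\Gamma$ be the graph on $K$ in which two points are adjacent if they have a common partner.

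**Theorem.** *Suppose that every point of $K$ has a partner. Then $\Gamma$ has finitely many connected components, each compact and of positive $\mu$-measure. Define $f_\infty=0$ outside $K$ and*
$$
f_\infty=\frac{f_0(T\cup T_*^\downarrow)}{\mu(T\cup T_*^\downarrow)}\,\mu\qquad\text{on each component }T, \tag{2}
$$
*where $T_*^\downarrow=(T_*)^\downarrow$. Equation (1) has a unique solution, and for all Borel sets $E$ and all $t\ge0$,*
$$
|f_t(E)-f_\infty(E)|\le 6e^{-\lambda t}\mu(E). \tag{3}
$$
*The rate $\lambda>0$, given by (8) below, depends on $f_0$ only through $\mu$.*

The coefficient in (2) is the number called $1+\eta_{\mathcal T}$ in [1]. Since $\mu(E)\le1$, the theorem contains the main result of that paper, [1, Theorem 8], which asserts exponential convergence in total variation.

## 2. Previous work and what is new

The reversal operator was introduced by Hittmeir, Kanzler, Manhart and Schmeiser [2]. The convergence theorem is due to Frouvelle, Kanzler and Schmeiser [1], and theirs is the only proof of it that I know. They observe that $\mu$ is conserved and that the odd part of $f_t$ solves a linear equation. They then:

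- decompose the dynamics into quadruples of components and classify the steady states (Propositions 3 and 4);
- bound a relative entropy by an unweighted quadratic form (Proposition 5);
- bound that form by the entropy dissipation, by chaining along a "finite $\beta$-connected covering" (Lemma 6);
- construct such a covering through two successive optimisations over paths (Proposition 7).

Another possible route is the spectral theory of graphon Laplacians, as developed for consensus models in [3] and [4, §5.1]. After linearising and analysing connectivity, one would use compactness of the integral operator and Weyl's theorem to keep the essential spectrum away from zero. One would then determine the null space and the projection onto it.

The proof below avoids both routes by means of two observations.

1. The density $df_t/d\mu$ solves the heat equation with the nonnegative symmetric kernel $a(x,y)=2b(x,y^\downarrow)$. Up to null sets, the sets $T\cup T_*^\downarrow$ are the connected components for this kernel. So (2) is just the average of the initial density over such a component.
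2. The single function $k=\sum_{n\ge2}a_n/n!$, built from the iterates of $a$, is lsc and is positive exactly on pairs in the same component. It accounts for all paths at once. The only uniform estimate needed is that a positive lsc function on a compact set has a positive minimum.

What is new is this proof, together with the factor $\mu(E)$ in (3) and the formula for the rate.

The underlying ideas are classical. The contraction in Step 3 is Doeblin's argument [5]. Obtaining uniform lower bounds from lsc minorants is the idea behind Markov chains with continuous components [6, 7]. Removing a sign by means of an involution resembles Hendrickx's lifting of signed networks [8]. Linearising by conservation of $\mu$, and deducing finiteness from openness of the components, are ideas from [1]. No result from any of these papers is assumed.

## 3. Proof

We use two elementary facts. The first is immediate from the definition of the support and $\mu(K)=1$. The second follows from compactness, because the complement of each part is open.

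**(P)** A nonnegative lsc function on $S$ has positive $\mu$-integral if and only if it is positive at some point of $K$.

**(F)** A partition of $K$ into nonempty relatively open sets is finite, and its parts are compact. They have positive measure, since $K=\operatorname{supp}\mu$.

### Step 1. Equation (1) is a heat equation

Put
$$a(x,y)=2b(x,y^\downarrow)=2b(x^\downarrow,y),\qquad M=2\sup b.$$
The two expressions show that $a$ is symmetric and lsc in each variable separately. Define bounded operators on $L^\infty(\mu)$ by
$$Au(x)=\int a(x,y)u(y)\,d\mu(y),\qquad Lu(x)=\int a(x,y)\big(u(y)-u(x)\big)\,d\mu(y).$$
Write $P\ge Q$ if $Pu\ge Qu$ whenever $u\ge0$. Since $L+MI\ge A\ge0$ and $L1=0$, the exponential series gives
$$
e^{tL}=e^{-Mt}e^{t(L+MI)}\ge e^{-Mt}e^{tA}\ge0,\qquad e^{tL}1=1. \tag{4}
$$

Let $f_t$ be a solution. Adding (1) for $E$ and for $E^\downarrow$ shows that $f_t+f_t^\downarrow=2\mu$. Hence $f_t=g_t\mu$, where
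$$
g_t\ge0,\qquad g_t+g_t^\downarrow=2. \tag{5}
$$
For any $g$ satisfying (5), the invariance of $b$ and $\mu$ under reversal turns the right side of (1), evaluated at $g\mu$, into
$$
\begin{aligned}
&\iint_{E\times S}b(x,y)\big[g(x^\downarrow)g(y^\downarrow)-g(x)g(y)\big]\,d\mu(x)\,d\mu(y)\\
&\qquad=\iint_{E\times S}2b(x,y)\big[g(y^\downarrow)-g(x)\big]\,d\mu(x)\,d\mu(y)=\int_E Lg\,d\mu .
\end{aligned}
$$
As $|Lg_t|\le2M$, the map $t\mapsto g_t$ is Lipschitz into $L^\infty(\mu)$, and (1) becomes $g_t=g_0+\int_0^tLg_s\,ds$. Therefore
$$g_t=e^{tL}g_0,\qquad g_0=df_0/d\mu.$$
Conversely, $e^{tL}g_0$ satisfies (5), by (4) and because $L$ commutes with $u\mapsto u^\downarrow$. The same computation shows that it defines a solution. This proves existence and uniqueness.

### Step 2. A lower bound from the exponential series

The kernel $a_n$ of $A^n$ is given by
$$a_1=a,\qquad a_{n+1}(x,y)=\int a_n(x,z)\,a(z,y)\,d\mu(z),$$
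and $0\le a_n\le M^n$. By induction and Fatou's lemma, $a_n$ is jointly lsc for every $n\ge2$, since for each fixed $z$ the integrand is lsc in $(x,y)$. Hence
$$k=\sum_{n\ge2}\frac{a_n}{n!}$$
is jointly lsc.

Let $G$ be the graph on $K$, with loops allowed, whose edges are the pairs with $a(x,y)>0$. Call its connected components *classes*. By (P) and induction, for $x,y\in K$,
$$
a_n(x,y)>0\iff G\text{ has a walk of length }n\text{ from }x\text{ to }y. \tag{6}
$$
The invariance of $\mu$ gives
$$
\int a(x,y)\,d\mu(y)=2\int b(x,y)\,d\mu(y). \tag{7}
$$
Every $x\in K$ has a partner, so by (7) and (P) it has a neighbour in $G$. Any walk, including one of length zero, can therefore be lengthened by two steps. By (6), the class of $x$ is exactly $\{y\in K:k(x,y)>0\}$, which is open in $K$.

By (F), there are finitely many classes $C$, each compact and of positive measure. The function $k$ is positive and lsc on the compact set $C\times C$, so
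$$
\lambda:=e^{-M}\min_C\Big(\mu(C)\min_{C\times C}k\Big)>0. \tag{8}
$$
Let $\Pi u$ be the function equal to $\mu(C)^{-1}\int_Cu\,d\mu$ on each class $C$. Then (4) and (8) give
$$
e^{L}\ \ge\ e^{-M}\sum_{n\ge2}\frac{A^n}{n!}\ \ge\ \lambda\Pi. \tag{9}
$$

### Step 3. Contraction

By (9), the operator $e^L-\lambda\Pi$ preserves nonnegativity. It maps $1$ to $1-\lambda$. Hence $\lambda\le1$, and its norm on $L^\infty(\mu)$ is $1-\lambda$.

The kernel $a$ is symmetric and vanishes between different classes, so $L\Pi=\Pi L=0$. Thus $w_t=g_t-\Pi g_0$ satisfies $w_t=e^{tL}w_0$ and $\Pi w_t=0$. Consequently
$$\|w_{t+1}\|_\infty=\|(e^L-\lambda\Pi)w_t\|_\infty\le(1-\lambda)\|w_t\|_\infty\le e^{-\lambda}\|w_t\|_\infty .$$
By (5), $\|w_s\|_\infty\le2$ for all $s$. Therefore
$$
\|g_t-\Pi g_0\|_\infty\le2e^{-\lambda\lfloor t\rfloor}\le6e^{-\lambda t}. \tag{10}
$$

### Step 4. Translation into the language of $\Gamma$

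The substitution $z\mapsto z^\downarrow$ gives
$$a_2(x,y)=4\int b(x,z)\,b(z,y)\,d\mu(z).$$
By (P), two points $x,y\in K$ are therefore adjacent in $\Gamma$ exactly when $a_2(x,y)>0$. Since $a_2$ is lsc and $a_2(x,x)>0$ on $K$, the components of $\Gamma$ are open in $K$. By (F) they are finite in number, compact and of positive measure.

By (6), the $\Gamma$-component $T$ of $x$ consists of the endpoints of the $G$-walks of even length from $x$. So the class of $x$ is $C=T\cup N$, where $N$ is the set of $G$-neighbours of points of $T$. By the definition of $a$,
$$
y\in N\iff y^\downarrow\in T_*\qquad\text{for }y\in K\cap K^\downarrow. \tag{11}
$$
The set $K\cap K^\downarrow$ has full measure for $\mu$, and hence for $f_0\le2\mu$. Thus, on $T$,
$$\Pi g_0=\frac{f_0(C)}{\mu(C)}=\frac{f_0(T\cup T_*^\downarrow)}{\mu(T\cup T_*^\downarrow)}.$$
So $f_\infty=(\Pi g_0)\mu$, and integrating (10) over $E$ gives (3). $\qquad\blacksquare$

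## 4. The case where opposite states collide

The version of the theorem stated in the introduction of [1], and its Corollary 9, follow at once.

**Corollary.** *Suppose that $b(x,x^\downarrow)>0$ for all $x\in S$. Then the Theorem applies. For each component $T$ of $\Gamma$, put $\eta=f_0(T)/\mu(T)-1\in[-1,1]$. Then*
$$f_\infty=(1+\eta)\mu\ \text{ on }T,\qquad f_\infty=(1-\eta)\mu\ \text{ on }T^\downarrow,$$
*and $\eta=0$ if $T=T^\downarrow$. Moreover, $T_*=T^\downarrow$ up to a $\mu$-null set. If $K^\downarrow=K$, for instance if the involution is continuous, then $T_*=T^\downarrow$ exactly, and this set is a component of $\Gamma$.*

*Proof.* Now $a(x,x)>0$, so $G$ has a loop at every vertex. By (7) and (P), every point of $K$ has a partner.

The loops allow us to change the parity of any walk, so $C=T=N$ in Step 4. This gives the value of $f_\infty$ on $T$. By (11), it also shows that $T_*$ and $T^\downarrow$ agree within $K\cap K^\downarrow$.

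Letting $t\to\infty$ in $f_t+f_t^\downarrow=2\mu$ gives the value of $f_\infty$ on $T^\downarrow$, and forces $\eta=0$ when $T=T^\downarrow$. Finally, if $K^\downarrow=K$, reversal is an automorphism of $\Gamma$ and so permutes its components. $\qquad\blacksquare$

## 5. Remarks on the hypotheses

**Measurable involutions.** In [1] the involution is only assumed measurable, but the proofs of Proposition 3 and Corollary 9 use $K^\downarrow=K$, which can fail. For example, take $S=[0,1]\cup\{2\}$, $b\equiv1$, and $f_0$ the Lebesgue measure on $[0,1]$. Let the involution exchange $0$ and $2$ and fix every other point. Then $K=T=T_*=[0,1]$, whereas $T^\downarrow=(0,1]\cup\{2\}$. So the null set in the Corollary cannot be dropped in general. The proof in Section 3 covers every Borel involution.

**Semicontinuity.** The proof uses only that $b$ is Borel and lsc in each variable separately. The Theorem and the Corollary therefore hold with this in place of joint lower semicontinuity.
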